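\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Dimension-free regularity]{Dimension-free regularity for mass transfer with near Euclidean cost, on convex bodies and on the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optimal map between uniformly convex bodies is smooth and bi-Lipschitz when the cost is near the Euclidean cost, and neither the required nearness nor the Lipschitz constant depends on the dimension. Sending the dimension to infinity gives the same conclusion for complete Gaussians, and for other uniformly log-concave measures on $\R^n$, provided the third derivatives of the cost decay. An example shows that the decay rate is sharp for the bi-Lipschitz bound.
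\end{abstract}
\maketitle

\section{Introduction}

We ask how far a cost function can move from the Euclidean one while the optimal map between two good distributions stays regular. Under the condition of Ma, Trudinger and Wang, smooth positive densities on suitably convex domains have a smooth optimal map \cite{MTW,TW}. When the condition fails, Loeper \cite{L} showed that the map can be discontinuous. Warren \cite{W} proved that regularity survives for log-concave densities on uniformly convex domains of unit size, if the cost is within some $\epsilon_0(n)$ of the Euclidean cost in $C^4$. He left open the case of complete Gaussians.

We prove three results. The first is that $\epsilon_0$ can be chosen independent of the dimension, and that the map obeys a bi-Lipschitz bound which is also independent of the dimension. The second, deduced from the first, treats complete Gaussians. The third shows that the hypotheses on third derivatives of the cost cannot be dropped from either.

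The closest earlier work is that of Chen and Figalli \cite{CF1}, which builds on \cite{CGN,DF}. They prove global regularity on bounded uniformly convex domains, with H\"older densities, for costs that are $C^2$ close to Euclidean. Perturbations of other MTW costs are treated in \cite{CF2} and by Abedin and Kitagawa \cite{AK}, who adapt Warren's argument and remove log-concavity from it. For the Euclidean cost, the boundary theory of \cite{C1,U} was extended to rougher convex domains in \cite{CLW,CT}. In all these results the domains are bounded and the constants are allowed to depend on $n$. Dimension-free bounds go back to Caffarelli's contraction theorem \cite{C2}, with recent extensions in \cite{AF,G}. These concern the Euclidean cost and a source whose support is all of $\R^n$. To our knowledge the bound in Theorem \ref{T1} is new even for the Euclidean cost and uniform densities.

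We now fix the setting. Let $n\geq2$, and let $\Omega,\bar\Omega\subset\R^n$ be compact convex bodies with smooth boundary. All data are smooth up to the boundary. The norm $|\cdot|$ of a matrix or tensor is its largest value on unit vectors. Given $K\geq1$, we require a function $h$ on $\Omega$, vanishing on $\partial\Omega$, with
\begin{gather}
\min h=-1,\qquad K^{-1}I\leq D^2h\leq KI,\tag{a1}\\
|D^3h|\leq K.\tag{a2}
\end{gather}
The source is a probability density $m=e^{-f}\chi_\Omega$ with
\begin{equation}
|Df|+|D^2f|\leq K+\epsilon n.\tag{a3}
\end{equation}
The same is required of $\bar h$ and $\bar m=e^{-\bar f}\chi_{\bar\Omega}$.

For a cost $c(x,\bar x)$ write $b=-c$. Indices $i,j,k,l$ denote derivatives in $x$, and $p,s,t$ derivatives in $\bar x$. Let $P=(b_{is})$ be the mixed Hessian and $(b^{si})$ its inverse, so that $P=I$ for the Euclidean cost. We assume on $\Omega\times\bar\Omega$ that
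\begin{gather}
|P-I|\leq\epsilon,\tag{c1}\\
|DP|+|D^2P|\leq\epsilon,\tag{c2}
\end{gather}
where $D$ acts in both variables. A map $T$ is \emph{$A$-bi-Lipschitz} if $A^{-1}|x-x'|\leq|T(x)-T(x')|\leq A|x-x'|$ for all $x,x'$.

\begin{theorem}\label{T1}
For each $K\geq1$ there are $\epsilon>0$ and $A<\infty$, depending on $K$ and not on $n$, with the following property. If both distributions satisfy \textup{(a1)--(a3)} and the cost satisfies \textup{(c1), (c2)}, then the optimal map from $m$ to $\bar m$ is a smooth $A$-bi-Lipschitz diffeomorphism of $\Omega$ onto $\bar\Omega$.
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{W}. The defining functions there have minimum in $[-\frac12,-\frac1{16}]$, so after normalization they satisfy (a1), (a2) with $K=32$, and the densities satisfy (a3). Log-concavity, the bound on $D^3f$ and the near-uniformity assumption (cm-a3) of \cite{W} are not needed.
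\end{remark}

\begin{remark}
After rescaling, (a3) admits the standard Gaussian restricted to a ball whose radius is a small absolute multiple of $\sqrt n$. The order $n$ in (a3) cannot be improved, and its coefficient cannot be arbitrary. Indeed, on the unit ball the radial map from a multiple of $e^{-n|x|^2}$ to the uniform density has normal derivative at most $(2/e)^{n/2}$ at the boundary.
\end{remark}

On the whole space we first discard from the cost the terms $c(x,0)+c(0,\bar x)-c(0,0)$. They do not affect the problem, and under (c1) what remains is bounded by $(1+\epsilon)|x||\bar x|$.

\begin{theorem}\label{T2}
For each $K\geq1$ there are $\epsilon>0$ and $A<\infty$, depending only on $K$, with the following property. Let $m=e^{-f}$ and $\bar m=e^{-\bar f}$ be smooth probability densities on $\R^n$ with $K^{-1}I\leq D^2f,\,D^2\bar f\leq KI$. Let $c$ be a smooth cost such that, on $\R^n\times\R^n$,
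\begin{equation}\label{whole}
|P-I|+\big(|Df(x)|+|D\bar f(\bar x)|\big)|DP|+n\big(|DP|^2+|D^2P|\big)\leq\epsilon.
\end{equation}
Then the optimal map from $m$ to $\bar m$ is a smooth $A$-bi-Lipschitz diffeomorphism of $\R^n$.
\end{theorem}

For standard Gaussians, \eqref{whole} holds for $c=-x\cdot\bar x-\phi$ as soon as $|D^j\phi|\leq\frac\epsilon5(n+|x|^2+|\bar x|^2)^{1-j/2}$ for $j=2,3,4$.

\begin{theorem}\label{T3}
There is an absolute constant $C_0$ such that the following hold for every $\epsilon>0$.
\begin{enumerate}
\item[(i)] There is a smooth function $\phi$ on $\R^2\times\R^2$ with $|D^2\phi|\leq\epsilon$ and $|D^3\phi|\leq C_0$ with this property. Let $\phi$ act on the first two coordinates of $x,\bar x\in\R^n$, and let $T_n$ be the optimal map, for the cost $-x\cdot\bar x-\phi$, from the uniform density on the unit ball to itself. Then for each $A$, only finitely many $T_n$ are $A$-bi-Lipschitz.
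\item[(ii)] There is a smooth cost on $\R^2\times\R^2$ with
\[
|P-I|+|DP|+|D^2P|\leq\epsilon,\qquad(|x|+|\bar x|)\,|DP|\leq C_0,
\]
whose optimal map from the standard Gaussian to itself is not bi-Lipschitz.
\end{enumerate}
\end{theorem}

\begin{remark}
In a fixed dimension, \cite{CF1} gives regularity on bounded domains under weaker smoothness and smallness assumptions than Theorem \ref{T1}. Part (i) shows that their assumption of $C^2$ closeness cannot give a dimension-free bi-Lipschitz bound. Part (ii) shows that the decay of $DP$ in \eqref{whole} is sharp up to the value of the constant. We do not claim that the maps in Theorem \ref{T3} are discontinuous.
\end{remark}

\subsection{Proof heuristic}
We use the boundary scheme of Urbas \cite{U} and Trudinger and Wang \cite{TW}, and the calculation of \cite{MTW}. From \cite{W} we take the idea that a second derivative bound $M$ which moves continuously cannot cross a forbidden interval.

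The usual scheme bounds the oblique second derivative by $M^{(n-2)/(n-1)}$, through Newton's inequalities. This gain over $M$ disappears as $n\to\infty$. Our main observation is that a logarithmic gain persists in every dimension (Lemma \ref{trace}). Also, the barriers are subsolutions by an amount of order $n$, so they absorb every trace that occurs. As long as $\epsilon$ is small compared with $M$, we arrive at
\[
M\leq C(K)\,\frac{M}{\sqrt{\log M}},
\]
which bounds $M$ in terms of $K$.

For Theorem \ref{T2} we use the classical fact, due for the Gaussian to Maxwell and Borel, that $e^{-f}$ is a limit of marginals of the uniform measures on the bodies $\{2f(x)+|z|^2\leq N\}$, $z\in\R^N$. These bodies are uniformly convex, and a dimension-free estimate survives the limit $N\to\infty$.

\section{Calculations}

To serve both theorems we work under slightly weaker hypotheses. Let $1\leq d\leq n$ and let $\Pi$ be the projection onto the first $d$ coordinates. We assume that $h$ and $\bar h$ have their minima at the origin, and that the following hold on $\Omega\times\bar\Omega$.
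\begin{enumerate}
\item[(h1)] Conditions (a1), (a3), (c1) hold, and $b-x\cdot\bar x$ depends only on $\Pi x,\Pi\bar x$.
\item[(h2)] $(d+|Df|+|D\bar f|)\,|DP|+d\,|DP|^2+d\,|D^2P|\leq\epsilon n$.
\item[(h3)] $(|\Pi Dh|+|\Pi D\bar h|)\,|DP|\leq\epsilon$.
\item[(h4)] Either $|D^3h|\leq K$, or $h-|x|^2$ depends only on $\Pi x$ and $d\,|D^3h|\leq\epsilon n$. The same holds for $\bar h$.
\end{enumerate}
We take $\epsilon\leq\frac12$, so that $|P|,|P^{-1}|\leq2$. By (a1) and convexity,
\begin{equation}\label{geom}
B_{\sqrt{2/K}}\subset\Omega\subset B_{\sqrt{2K}},\qquad|Dh|\leq K\sqrt{2K},\qquad|Dh|\geq1/\sqrt{2K}\ \text{ on }\partial\Omega.
\end{equation}
Hence, after translation, the hypotheses of Theorem \ref{T1} imply (h1)--(h4) with $d=n$ and with $\epsilon$ multiplied by a constant depending on $K$.

A \emph{solution} is a smooth function $u$ on $\Omega$ together with a smooth diffeomorphism $T:\Omega\to\bar\Omega$ such that
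\begin{gather}
u_i=b_i(x,T),\qquad w_{ij}:=u_{ij}-b_{ij}(x,T)=b_{is}T^s_j\ \text{ is positive definite},\label{w}\\
\log\det w=\log\det P(x,T)-f(x)+\bar f(T).\label{MA}
\end{gather}
Equation \eqref{MA} says that $T$ sends $m$ to $\bar m$. The map $T^{-1}$, with potential $\bar u(T(x))=b(x,T(x))-u(x)$, solves the problem in which source and target are exchanged. Its matrix is $\bar w=P^Tw^{-1}P$, and the hypotheses are symmetric under this exchange. Upper indices on $w$ and $\bar w$ denote inverses. Put
\[
M=\max\big\{3,\ \sup|w|,\ \sup|\bar w|\big\},\qquad\bar W=\tr w^{-1},\qquad W=\tr\bar w^{-1}.
\]
The eigenvalues of $w$ and $\bar w$ lie in $[1/(4M),M]$, and $\frac14\tr w\leq W\leq4\tr w$.

\medskip\noindent\emph{Convention.} We fix a number $M_1$ and a solution with $M\leq M_1$. The letters $C,C_j,\delta,\theta,\lambda,\Lambda$ denote positive constants that depend on $K$ alone. A term $O(\xi)$ is bounded by $\xi$ times a constant depending on $K$ and $M_1$. We will decrease $\epsilon$ finitely many times, depending on $K$ and $M_1$, to absorb terms $O(\epsilon)$ and $O(\epsilon n)$. No constant depends on $n$ or $d$.
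\medskip

By (a3) and \eqref{geom}, $f$ and $\bar f$ oscillate by at most $Cn$, and $K^{-n}\leq|\Omega|/|\bar\Omega|\leq K^n$. So \eqref{MA} and the arithmetic-geometric mean inequality give, for some $\Lambda\geq1$,
\begin{equation}\label{det}
\Lambda^{-n}\leq\det w,\ \det\bar w\leq\Lambda^n,\qquad W,\bar W\geq n/\Lambda.
\end{equation}
We will repeatedly use that $|\tr(SS')|\leq d\,|S||S'|$ when $S$ has rank at most $d$. By (h1), this applies to any matrix obtained from the components of $DP$ or $D^2P$ by contracting all but two indices with vectors.

The linearization of \eqref{MA} is
\[
Lv=w^{ij}v_{ij}-B^kv_k,\qquad B^k=b^{sk}\big(\bar f_s+b^{ti}b_{its}+w^{ij}b_{ijs}\big).
\]
The counterpart of $B$ for the exchanged problem is
\[
\bar B^s=b^{sk}\big(f_k+b^{ti}b_{ikt}+\bar w^{pt}b_{kpt}\big).
\]
By the trace bound, (a3) and (h2),
\begin{equation}\label{B}
|B|\leq2|D\bar f|+O(d|DP|)\leq2K+O(\epsilon n),
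\end{equation}
and likewise for $\bar B$ with $f$ in place of $\bar f$.

The next two lemmas are versions of the computations in \cite{MTW,TW}. We give proofs, since we need to see exactly which traces occur.

\begin{lemma}\label{Lv}
If $v(x)=F(x,T(x))$, then
\[
Lv=w^{ij}F_{ij}+2b^{si}F_{is}+\bar w^{st}F_{st}-B^kF_k-\bar B^sF_s.
\]
\end{lemma}

\begin{proof}
Differentiating $w_{ij}=u_{ij}-b_{ij}(x,T)$ gives
\begin{equation}\label{codazzi}
\partial_iw_{kj}=\partial_kw_{ij}+b_{ijs}T^s_k-b_{kjs}T^s_i.
\end{equation}
Comparing with the derivative of $w_{kj}=b_{ks}T^s_j$, we get
\begin{equation}\label{D2T}
\begin{split}
b_{ks}T^s_{ij}&=\partial_kw_{ij}+E_{kij},\\
E_{kij}&=b_{ijs}T^s_k-b_{kjs}T^s_i-b_{kis}T^s_j-b_{kst}T^s_iT^t_j.
\end{split}
\end{equation}
Note that $w^{ij}T^s_j=b^{si}$ and $w^{ij}T^s_iT^t_j=\bar w^{st}$. By \eqref{MA},
\[
w^{ij}\partial_kw_{ij}=-f_k+b^{ti}b_{ikt}+(\bar f_s+b^{ti}b_{its})T^s_k.
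\]
Contracting \eqref{D2T} with $w^{ij}$ therefore yields $LT^s=-\bar B^s$. The lemma follows from the chain rule.
\end{proof}

In particular $L$ is also the linearized operator of the exchanged problem. Below, a subscript $e$ denotes contraction with a constant vector $e$.

\begin{corollary}\label{Lbounds}
We have $L\,\bar h(T)\leq CW$. If $|e|=1$, $x_0\in\Omega$, and $v$ is one of
\[
h_e,\qquad Dh(x)\cdot D\bar h(T),\qquad|x-x_0|^2+|T-T(x_0)|^2,
\]
then $|Lv|\leq C(W+\bar W)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{Lv}. In either case of (h4), $|w^{ij}h_{ije}|\leq K\bar W+O(\epsilon n)$, and similarly for $\bar h$. The term $2b^{si}F_{is}$ and the drift terms are at most $Cn$, by \eqref{B}. Finally $n\leq\Lambda\min(W,\bar W)$.
\end{proof}

\begin{lemma}\label{Lw}
For a constant unit vector $e$,
\[
Lw_{ee}\geq Q-Cw_{ee}W-K-O(\epsilon n),\qquad Q:=w^{ik}w^{jl}\,\partial_ew_{ij}\,\partial_ew_{kl}\geq0.
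\]
\end{lemma}

\begin{proof}
Differentiate $w_{ij}=u_{ij}-b_{ij}(x,T)$ twice. The pure $x$ derivatives of $u$ and $b$ cancel in the difference
\[
\partial_{ij}w_{ee}-\partial_{ee}w_{ij}=b_{ijs}T^s_{ee}-b_{ees}T^s_{ij}+R_{ij},
\]
where
\[
R_{ij}=2b_{ijes}T^s_e+b_{ijst}T^s_eT^t_e-b_{eeis}T^s_j-b_{eejs}T^s_i-b_{eest}T^s_iT^t_j.
\]
Differentiating \eqref{MA} twice gives
\[
w^{ij}\partial_{ee}w_{ij}=Q-f_{ee}+\bar f_{st}T^s_eT^t_e+(\bar f_s+b^{ti}b_{its})T^s_{ee}+Z,
\]
where $Z$ is the Hessian of $\log\det P$ in the direction $(e,T_e)$. In $w^{ij}\partial_{ij}w_{ee}$ the terms containing $T_{ee}$ add up to $B^kb_{ks}T^s_{ee}$, which equals $B^k(\partial_kw_{ee}+E_{kee})$ by \eqref{D2T}. Also $w^{ij}T^s_{ij}=B^kT^s_k-\bar B^s$. Thus
\[
Lw_{ee}=Q-f_{ee}+\bar f_{st}T^s_eT^t_e+B^kE_{kee}+b_{ees}(\bar B^s-B^kT^s_k)+w^{ij}R_{ij}+Z.
\]
The last four terms are
\[
O\big((|B|+|\bar B|)|DP|+d|DP|^2+d|D^2P|\big),
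\]
which is $O(\epsilon n)$ by the first inequality in \eqref{B} and (h2). To conclude, use (a3) and
$|T_e|^2\leq4|we|^2\leq4w_{ee}\tr w\leq16w_{ee}W$.
\end{proof}

We use exponential barriers, as is customary for Monge--Amp\`ere equations. The exponent can be chosen independently of $n$.

\begin{lemma}\label{barrier}
There are $\lambda,\delta>0$ such that $\Phi=(e^{\lambda h}-1)/\lambda$ and $\bar\Phi=(e^{\lambda\bar h(T)}-1)/\lambda$ satisfy
\[
L\Phi\geq\delta\bar W,\qquad L\bar\Phi\geq\delta W.
\]
\end{lemma}

\begin{proof}
By (a1), \eqref{det} and the arithmetic-geometric mean inequality,
\begin{align*}
w^{ij}(h_{ij}+\lambda h_ih_j)&\geq\frac{\bar W}{2K}+\frac{n}{2K\Lambda}\big(1+2K\lambda|Dh|^2\big)^{1/n}\\
&\geq\frac{\bar W}{2K}+\frac{n+\log(1+2K\lambda|Dh|^2)}{2K\Lambda}.
\end{align*}
Choose $\lambda$ so large that $1+\log(1+2K\lambda r^2)\geq4K^2\Lambda r$ for $0\leq r\leq K\sqrt{2K}$. Then the last fraction is at least $2K|Dh|$. By \eqref{B} and \eqref{det},
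\[
L\Phi\geq e^{\lambda h}\Big(\frac{\bar W}{2K}-O(\epsilon n)\Big)\geq\frac{e^{-\lambda}}{4K}\bar W.
\]
The estimate for $\bar\Phi$ follows by symmetry.
\end{proof}

Both $\Phi$ and $\bar\Phi$ take values in $[-1,0]$ and vanish on $\partial\Omega$. The next lemma replaces Newton's inequalities.

\begin{lemma}\label{trace}
$\displaystyle W\leq C\frac{M}{\log M}\,\bar W$.
\end{lemma}

\begin{proof}
Each eigenvalue $\mu_i\leq M$ of $w$ satisfies
\[
\mu_i\leq\sqrt M+\frac{2M}{\log M}\log_+\mu_i,
\]
as one sees by separating the cases $\mu_i\leq\sqrt M$ and $\mu_i>\sqrt M$. Moreover
\[
\sum_i\log_+\mu_i=\log\det w+\sum_i\log_+\frac1{\mu_i}\leq n\log\Lambda+\bar W.
\]
Sum over $i$, and use $n\leq\Lambda\bar W$ and $\sqrt M\leq M/\log M$.
\end{proof}

\subsection{Obliqueness}
On $\Omega\times\bar\Omega$, and in particular along the graph of $T$, define
\[
\beta^k=b^{sk}\bar h_s,\qquad\bar\beta^s=b^{sk}h_k,\qquad\chi=\beta\cdot Dh.
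\]
The function $\bar h(T)$ is negative inside $\Omega$ and zero on $\partial\Omega$, and its gradient is $w\beta$. So there is a function $\rho>0$ on $\partial\Omega$ with
\begin{equation}\label{rho}
w\beta=\rho\,Dh,\qquad DT\,\beta=\rho\,\bar\beta,\qquad w_{\beta\beta}=\rho\chi.
\end{equation}
Hence $\chi>0$ on $\partial\Omega$, that is, $\beta$ points outward. On $\partial\Omega$ we also have
\begin{equation}\label{Dbar}
D_\beta(\Phi+\bar\Phi)=(1+\rho)\chi.
\end{equation}

\begin{lemma}\label{oblique}
$\chi\geq\theta$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Let $v=Dh\cdot D\bar h(T)$, so that $|v-\chi|\leq C\epsilon$. By Corollary \ref{Lbounds} and Lemma \ref{barrier}, $L\big(v-C(\Phi+\bar\Phi)\big)\leq0$ for a suitable $C$. This function therefore has its minimum at a boundary point $x_0$, which also minimizes $v$ on $\partial\Omega$. At $x_0$, \eqref{Dbar} gives
\[
D_\beta v\leq C(1+\rho)\chi.
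\]
On the other hand $|\beta-D\bar h|+|\bar\beta-Dh|\leq C\epsilon$. So by \eqref{rho}, (a1) and \eqref{geom},
\[
D_\beta v=D^2h(\beta,D\bar h)+\rho\,D^2\bar h(Dh,\bar\beta)\geq\frac{1+\rho}{4K^2}.
\]
Thus $\chi(x_0)\geq1/(4K^2C)$. Finally, $\chi\geq\chi(x_0)-O(\epsilon)$ on all of $\partial\Omega$.
\end{proof}

\subsection{Cost-convexity}
The next lemma does not assume a smooth solution, and it applies equally when $\Omega=\bar\Omega=\R^n$ in the setting of Theorem \ref{T2}.

\begin{lemma}\label{cconvex}
Let $T:\Omega\to\bar\Omega$ be Lipschitz and send $m$ to $\bar m$, and let $u\in C^1$ satisfy $u_i=b_i(x,T)$. Suppose that $w=P\,DT$ is symmetric with eigenvalues in $[1/(4M_0),M_0]$ almost everywhere, and that \textup{(c1)} holds with $\epsilon<(8M_0)^{-2}$. Then $T$ is onto and $8M_0$-bi-Lipschitz, and it gives the unique optimal plan.
\end{lemma}

\begin{proof}
Let $A=8M_0$. Since $DT=P^{-1}w$ and $|P^{-1}-I|\leq2\epsilon$, we have $|DT|\leq A$ and $\xi\cdot DT\,\xi\geq A^{-1}|\xi|^2$. By convexity of $\Omega$, the map $T$ is $A$-Lipschitz and
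\begin{equation}\label{mono}
(T(x)-T(x_0))\cdot(x-x_0)\geq A^{-1}|x-x_0|^2.
\end{equation}
So $T$ is $A$-bi-Lipschitz. Its image is closed and has full $\bar m$ measure, hence is $\bar\Omega$.

The gradient at $x$ of $u-b(\cdot,T(x_0))$ is $\tilde P\,(T(x)-T(x_0))$, where $\tilde P$ is an average of $P$ over a segment. Its inner product with $x-x_0$ is at least $(A^{-1}-\epsilon A)|x-x_0|^2$. So this function has a strict global minimum at $x_0$. With $\bar u$ as above, this says that $b(x,\bar x)\leq u(x)+\bar u(\bar x)$, with equality exactly on the graph of $T$. These functions grow at most quadratically, and we conclude by integrating against an arbitrary plan.
\end{proof}

\subsection{Boundary estimate}

\begin{lemma}\label{normal}
$\rho\leq CM/\log M$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
By Corollary \ref{Lbounds} and Lemmas \ref{barrier} and \ref{trace},
\[
L\Big(C\frac M{\log M}\Phi-\bar h(T)\Big)\geq0
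\]
for a suitable $C$. This function vanishes on $\partial\Omega$, so its outward derivative is nonnegative. Its gradient on $\partial\Omega$ is $(CM/\log M-\rho)Dh$.
\end{proof}

\begin{proposition}\label{bdry}
$|w|\leq CM/\sqrt{\log M}$ on $\partial\Omega$.
\end{proposition}

\begin{proof}
Let $M_T$ be the largest value of $w_{ee}$ over boundary points and unit tangent vectors $e$. For any vector $z$ at a boundary point, $\hat z=z-(h_z/\chi)\beta$ is tangential, and $w(\hat z,\beta)=0$ by \eqref{rho}. Therefore
\begin{equation}\label{split}
w_{zz}\leq M_T|\hat z|^2+\rho\,h_z^2/\chi\qquad\text{on }\partial\Omega.
\end{equation}
By Lemmas \ref{oblique} and \ref{normal} it suffices to show that $M_T^2\leq CM^2/\log M$. Let $M_T$ be attained at $x_0$ in the direction $e$. We bound $D_\beta w_{ee}(x_0)$ from both sides.

\emph{Lower bound.} By (h1), $P$ commutes with $\Pi$, and $DP$ sees only the $\Pi$ components of its arguments. By (h3),
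\begin{equation}\label{beta}
(|\Pi\beta|+|\Pi\bar\beta|)\,|DP|\leq2\epsilon.
\end{equation}
Differentiating $P^T\beta=D\bar h$ now shows that $\beta$, and hence $\chi$, is $C$-Lipschitz on $\Omega\times\bar\Omega$. Put
\[
q=|x-x_0|^2+|T-T(x_0)|^2,\qquad a=e\cdot\beta/\chi,\qquad a_0=a(x_0).
\]
On $\partial\Omega$ we have $|a-a_0|\leq C\sqrt q$ by Lemma \ref{oblique}, and $|h_e|\leq K\sqrt q$ because $h_e(x_0)=0$. Since $|\hat e|^2=1-2ah_e+h_e^2|\beta|^2/\chi^2$, while $M_T\leq M$ and $\rho\leq CM$, \eqref{split} gives
\[
w_{ee}\leq M_T(1-2a_0h_e)+C_1Mq\qquad\text{on }\partial\Omega,
\]
with equality at $x_0$. Consider
\[
\eta=w_{ee}-M_T(1-2a_0h_e)-C_1Mq+C_2M(\Phi+\bar\Phi).
\]
By Corollary \ref{Lbounds} and Lemmas \ref{Lw} and \ref{barrier}, $L\eta\geq0$ if $C_2$ is large. So $\eta$ has its maximum at $x_0$, and $D_\beta\eta(x_0)\geq0$. As $Dq(x_0)=0$, \eqref{Dbar} yields
\begin{equation}\label{lower}
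D_\beta w_{ee}(x_0)\geq-CM(1+\rho).
\end{equation}

\emph{Upper bound.} The function $\bar h(T)-\rho(x_0)h$ vanishes on $\partial\Omega$ and has zero gradient at $x_0$. So its second derivative at $x_0$ in the direction $e$ is zero. By \eqref{D2T} and $\bar h_s=\beta^kb_{ks}$, this reads
\[
D_\beta w_{ee}+\beta^kE_{kee}+\bar h_{st}T^s_eT^t_e=\rho\,h_{ee}.
\]
By \eqref{rho} and \eqref{beta},
\[
\beta^kE_{kee}=\rho\,b_{ees}\bar\beta^s-2\beta^kb_{kes}T^s_e-\beta^kb_{kst}T^s_eT^t_e=O(\epsilon).
\]
Also $|T_e|\geq|we|/2\geq M_T/2$. Hence
\[
D_\beta w_{ee}(x_0)\leq K\rho-\frac{M_T^2}{4K}+O(\epsilon).
\]
Together with \eqref{lower} and Lemma \ref{normal}, this gives $M_T^2\leq CM(1+\rho)\leq CM^2/\log M$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We first pass from the boundary to the interior and fix the constants.

\begin{proposition}\label{gap}
There are $M_0\geq3K$ and $\epsilon>0$, depending only on $K$, such that under \textup{(h1)--(h4)} every solution with $M\leq2M_0$ has $M\leq M_0$.
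\end{proposition}

\begin{proof}
Keep the convention of Section 2. Maximize $\log w_{ee}+C_3(\Phi+\bar\Phi)$ over $x\in\Omega$ and unit vectors $e$. Suppose the maximum is at an interior point where $w_{ee}\geq1$. There $e$ is an eigenvector of $w$, and
\[
Dw_{ee}=-C_3w_{ee}D(\Phi+\bar\Phi)=O(1).
\]
By \eqref{codazzi}, the vectors $(\partial_ew_{ie})_i$ and $Dw_{ee}$ differ by $O(|DP|)$, which is $O(\epsilon n)$ by (h2). Diagonalize $w$, keep only the terms of $Q$ in which the second index is $e$, and use $(r+r')^2\geq r^2+2rr'$. This gives
\[
Q\geq\frac{w^{ij}\,\partial_ew_{ie}\,\partial_ew_{je}}{w_{ee}}\geq\frac{w^{ij}\,\partial_iw_{ee}\,\partial_jw_{ee}}{w_{ee}}-O(\epsilon n).
\]
Lemmas \ref{Lw} and \ref{barrier} now show that at the maximum
\[
0\geq L\big(\log w_{ee}+C_3(\Phi+\bar\Phi)\big)\geq-CW-K-O(\epsilon n)+C_3\delta(W+\bar W),
\]
with $C$ independent of $C_3$. By \eqref{det}, this is impossible if $C_3$ is large and then $\epsilon$ is small. So either the maximum is on the boundary or $w_{ee}<1$ there, and Proposition \ref{bdry} gives
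\[
\sup_\Omega|w|\leq e^{2C_3}\max\big\{1,\ \sup_{\partial\Omega}|w|\big\}\leq\frac{CM}{\sqrt{\log M}}.
\]
By symmetry the same holds for $\bar w$. Hence $M\leq\max\{3,e^{C^2}\}$.

The constant $C$ does not depend on $M_1$. We may therefore set $M_0=\max\{3K,e^{C^2}\}$, then $M_1=2M_0$, and finally choose $\epsilon$.
\end{proof}

We also take $\epsilon<(8M_0)^{-2}$. By Lemma \ref{cconvex}, Theorem \ref{T1} is a consequence of the following statement.

\begin{proposition}\label{exist}
Under \textup{(h1)--(h4)}, with this $\epsilon$, there is a solution with $M\leq M_0$.
\end{proposition}

\begin{proof}
We deform all the data by zooming in at the origin. For $0<\tau\leq1$ let
\begin{gather*}
h_\tau(x)=\tau^{-2}\big(h(\tau x)+1\big)-1,\qquad\Omega_\tau=\{h_\tau\leq0\},\qquad f_\tau(x)=f(\tau x)+\text{const},\\
b_\tau(x,\bar x)=\tau^{-2}\big(b(\tau x,\tau\bar x)-b(\tau x,0)-b(0,\tau\bar x)+b(0,0)\big),
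\end{gather*}
with the constant chosen to give unit mass, and similarly for the target. Then $\tau\Omega_\tau\subset\Omega$ and $P_\tau(x,\bar x)=P(\tau x,\tau\bar x)$. By Taylor's formula the family extends smoothly to $\tau=0$.

Hypotheses (h1)--(h4) hold for every $\tau$ with the same constants. In (h3), the factor $\tau^{-1}$ in $Dh_\tau$ cancels the factor $\tau$ in $DP_\tau$. The problem at $\tau=1$ is equivalent to the given one. Let $J$ be the set of $\tau\in[0,1]$ for which there is a solution with $M\leq M_0$.

\emph{$J$ contains $0$.} At $\tau=0$ the densities are constant, $P_0$ is constant, and the domains are ellipsoids with $D^2h_0=H$ and $D^2\bar h_0=\bar H$. Let $G=P_0^{-T}\bar HP_0^{-1}$, and let $w$ be the positive definite matrix with $wGw=H$. Then $u=\frac12x\cdot wx$ and $T=P_0^{-1}wx$ form a solution. Since $G\geq I/(4K)$, testing $wGw=H$ on an eigenvector gives $|w|\leq2K$. Likewise $|\bar w|\leq2K$.

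\emph{$J$ is open.} Extend the data smoothly to a neighborhood. By (c1), $\bar x\mapsto D_xb_\tau(x,\bar x)$ is invertible near $\bar\Omega_\tau$. Call the inverse $Y(x,\cdot)$. With $Y=Y(x,Du)$, consider the following problem for $u$ and a constant $\kappa$:
\begin{equation}\label{bvp}
\begin{aligned}
\log\det\big(D^2u-D^2_xb_\tau(x,Y)\big)-\log\det P_\tau(x,Y)+f_\tau-\bar f_\tau(Y)&=\kappa&&\text{in }\Omega_\tau,\\
\bar h_\tau(Y)&=0&&\text{on }\partial\Omega_\tau.
\end{aligned}
\end{equation}
At a solution its linearization is $(v,\dot\kappa)\mapsto(Lv-\dot\kappa,\,D_\beta v)$. Since $\beta$ is strictly oblique, $v\mapsto(Lv,D_\beta v)$ is Fredholm of index zero from $C^{2,\gamma}(\Omega_\tau)$ to $C^\gamma(\Omega_\tau)\times C^{1,\gamma}(\partial\Omega_\tau)$ \cite[Section 6.7]{GT}. By the strong maximum principle and Hopf's lemma, $Lv=\dot\kappa$ and $D_\beta v=0$ force $v$ to be constant and $\dot\kappa=0$. So the linearization is an isomorphism once we normalize $v(0)=0$.

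Pull back to a fixed domain by a smooth family of diffeomorphisms. The implicit function theorem then solves \eqref{bvp} for nearby $\tau$, with $u$ varying continuously in $C^{2,\gamma}$, and $u$ is smooth by Schauder theory. The map $T=Y(x,Du)$ is $C^1$ close to a diffeomorphism and takes boundary to boundary, so it is a diffeomorphism onto $\bar\Omega_\tau$. Mass balance gives $\kappa=0$. By continuity $M\leq2M_0$, and so $M\leq M_0$ by Proposition \ref{gap}.

\emph{$J$ is closed.} We use the estimate of Lieberman and Trudinger \cite{LT} in the form applied in \cite{U,TW}. Let $u$ be a smooth solution of $\mathcal F(x,Du,D^2u)=0$ in a smooth bounded domain, with $\mathcal G(x,Du)=0$ on the boundary. Suppose that $\mathcal F$ and $\mathcal G$ are smooth, that $\mathcal F$ is concave in $D^2u$, and that the problem is uniformly elliptic and uniformly oblique along $u$. Then, for some $\gamma>0$, the global $C^{2,\gamma}$ norm of $u$ is bounded in terms of its $C^2$ norm, the ellipticity and obliqueness constants, and the data.

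For $\tau\in J$ and $u(0)=0$, these hypotheses hold uniformly, by $M\leq M_0$ and Lemma \ref{oblique}. Schauder theory then bounds all derivatives of $u$. These bounds depend on $n$, which is harmless here. Along a convergent sequence in $J$, a subsequence of the solutions converges smoothly. The limit map is onto and satisfies \eqref{mono}, so it is a diffeomorphism, and it has $M\leq M_0$.

Hence $J=[0,1]$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

In this section we write $d$ for the dimension in Theorem \ref{T2}. Translate so that $f$ and $\bar f$ have their minima at $0$. Let $M_0$ be the constant of Proposition \ref{gap} for $2K$ in place of $K$, and let $A=8M_0$.

\emph{Step 1: lifting.} Mollify $f$ at scale $N^{-1/4}$ and subtract an affine function, to obtain $f_N$ with $f_N(0)=0$ and $Df_N(0)=0$. Then $f_N\to f-f(0)$ locally uniformly, and
\begin{gather*}
K^{-1}I\leq D^2f_N\leq KI,\qquad|D^3f_N|\leq C(d,K)N^{1/4},\\
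|Df_N(x)|\leq K|x|\leq K^2|Df(x)|.
\end{gather*}
In dimension $n=d+N$, take the uniform density on
\[
\Omega_N=\{(x,z)\in\R^d\times\R^N:\ 2f_N(x)+|z|^2\leq N\}.
\]
Define the target $\bar\Omega_N$ in the same way, and use the cost $c(x,\bar x)-z\cdot\bar z$.

Shrink both bodies by the factor $\sqrt N$ and divide the cost by $N$. This leaves $P$, $w$ and $DT$ unchanged, and it multiplies $DP$ by $\sqrt N$ and $D^2P$ by $N$. The shrunken source has the defining function
\[
h(x,z)=\tfrac2Nf_N(\sqrt Nx)+|z|^2-1,
\]
which satisfies (a1) with $2K$. So (h1) holds. By \eqref{whole}, the left side of (h2) is at most $\sqrt{\epsilon dN}+\epsilon N$, and the left side of (h3) is at most $2K^2\epsilon$. Finally $d|D^3h|\leq C(d,K)N^{3/4}$, which gives the second case of (h4).

Thus, if $\epsilon$ is small depending only on $K$, Proposition \ref{exist} applies for all large $N$. Undoing the scaling, we obtain a smooth solution $T_N:\Omega_N\to\bar\Omega_N$ with $M\leq M_0$. By Lemma \ref{cconvex} it is $A$-Lipschitz and is the unique optimal map. By uniqueness it commutes with orthogonal transformations of $\R^N$. So its $\R^d$ component has the form $S_N(x,|z|)$.

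\emph{Step 2: the limit.} Let $r_N=\sqrt N-N^{-1/4}$ and $G_N(x)=S_N(x,r_N)$. The map $G_N$ is $A$-Lipschitz on the convex set $\{2f_N\leq N-r_N^2\}$, and these sets eventually contain any given ball.

Let $(X_N,Z_N)$ be uniformly distributed in $\Omega_N$. The density of $X_N$ is proportional to $(1-2f_N/N)_+^{N/2}$, which is dominated by $e^{-|x|^2/(2K)}$. So it converges to $m$ in $L^1$. For the same reason, the law of $S_N(X_N,|Z_N|)$ converges to $\bar m$. Given $X_N$, the length $|Z_N|$ is distributed as $(N-2f_N(X_N))^{1/2}U^{1/N}$, with $U$ uniform on $[0,1]$. Hence $|Z_N|-r_N\to0$ in probability. With probability tending to one, $G_N(X_N)$ is defined and
\[
|G_N(X_N)-S_N(X_N,|Z_N|)|\leq A\,\big||Z_N|-r_N\big|.
\]
So the law of $G_N(X_N)$ also converges to $\bar m$, and in particular $G_N(0)$ is bounded. A subsequence of the $G_N$ therefore converges locally uniformly to a Lipschitz map $T$ sending $m$ to $\bar m$.

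Restrict the potential of $T_N$ to a slice $\{z=z_N\}$ with $|z_N|=r_N$. This gives a function $u_N$ with $Du_N=D_xb(x,G_N)$. The matrix $P\,DG_N$ is the upper left block of the lifted matrix $w$, so it is symmetric with eigenvalues in $[1/(4M_0),M_0]$. Both facts pass to the limit, the second by weak-$*$ convergence. By Lemma \ref{cconvex}, $T$ is the optimal map, and it is onto and $A$-bi-Lipschitz.

\emph{Step 3: smoothness.} The limit potential $u$ is locally $C^{1,1}$, and by the area formula it satisfies \eqref{MA} almost everywhere. For matrices $S$ with eigenvalues in $[1/(4M_0),M_0]$, $\log\det S$ agrees with the concave, uniformly elliptic operator
\[
\mathcal F(S)=\inf\big\{\tr(aS)-\log\det a-d:\ M_0^{-1}I\leq a\leq4M_0I\big\}.
\]
So $\mathcal F(D^2u-\mathcal A(x))=g(x)$ almost everywhere, where $\mathcal A=D_x^2b(x,T)$ and $g$ is the right side of \eqref{MA}. Both $\mathcal A$ and $g$ are locally Lipschitz.

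A $W^{2,\infty}_{\rm loc}$ solution of such an equation is a viscosity solution \cite{Li}. Viscosity solutions of concave uniformly elliptic equations with H\"older dependence on $x$ are locally $C^{2,\gamma}$ for some $\gamma>0$ \cite[Theorems 6.6 and 8.1]{CC}. As $T$ is a smooth function of $(x,Du)$, Schauder theory applied to \eqref{MA} shows that $u$ and $T$ are smooth. Since $DT$ is invertible, $T$ is a diffeomorphism. \qed

\section{Proof of Theorem \ref{T3}}

Let $\ell\geq10$ be a large even integer, $\alpha=\pi/\ell$, and $e_\vartheta=(\cos\vartheta,\sin\vartheta)$. Fix smooth cutoffs with values in $[0,1]$ such that $\zeta_1=0$ on $[0,\frac18]$, $\zeta_1=1$ on $[\frac14,\infty)$, $\zeta_2=1$ on $[0,4]$, and $\zeta_2=0$ on $[5,\infty)$. For $x\in\R^2$ and $\bar x=|\bar x|e_\vartheta$ put
\[
\phi(x,\bar x)=\alpha^2\cos(\ell\vartheta)\,\zeta_1(|\bar x|)\,\zeta_2\Big(\frac{\ell|x-\bar x|}{|\bar x|}\Big)\,(x-\bar x)\cdot\bar x,\qquad b=x\cdot\bar x+\phi.
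\]
On the support of $\phi$ we have $|\bar x|\geq\frac18$ and $|x-\bar x|\leq5|\bar x|/\ell$. Each derivative costs a factor of order at most $\ell/|\bar x|$, so with absolute constants
\begin{equation}\label{phi}
|D^j\phi|\leq C\ell^{j-3}(1+|x|+|\bar x|)^{2-j},\qquad0\leq j\leq4.
\end{equation}

For a smooth cost with $|P-I|\leq\frac12$ and quadratic growth, and for the densities considered here, the optimal plan is unique, is given by a map, and has cyclically monotone support \cite[Theorems 5.10 and 10.38]{V}. So a continuous optimal map $T$ commutes with the symmetries of the problem, and for every finite cycle of points $x^i$,
\begin{equation}\label{cyc}
\sum_i\big[b(x^{i+1},T(x^i))-b(x^i,T(x^i))\big]\leq0.
\end{equation}

\begin{lemma}\label{cycle}
There is a finite cycle on the segments $[0,\frac12e_0]$ and $[0,\frac12e_\alpha]$ for which the identity map violates \eqref{cyc}. The same holds if $\zeta_1$ is replaced by $1$.
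\end{lemma}

\begin{proof}
Go from $0$ to $\frac12e_0$ in small steps, jump to $\frac12e_\alpha$, and return to $0$ in small steps. Since $D_xb(x,x)=(1+\alpha^2\zeta_1\cos\ell\vartheta)x$, as the step size tends to zero the sum in \eqref{cyc} tends to
\[
2\alpha^2\int_0^{1/2}\zeta_1(r)\,r\,dr-\tfrac14(1+\alpha^2)(1-\cos\alpha)\geq\tfrac3{16}\alpha^2-\tfrac18(1+\alpha^2)\alpha^2>0.\qedhere
\]
\end{proof}

The function $\phi$ is invariant under the reflections in the lines $\R e_0$ and $\R e_\alpha$, and under $-I$, each acting on both variables. So a continuous optimal map sends a point $x$ of either line to a multiple $\bar x$ of $x$. This multiple is nonnegative, because \eqref{cyc} for the two points $\pm x$ gives $x\cdot\tilde P\bar x\geq0$, with $\tilde P$ an average of $P$.

\emph{Proof of} (ii). Use the cost $-x\cdot\bar x-R^2\phi(x/R,\bar x/R)$. By \eqref{phi} it satisfies the stated bounds if $\ell$ and then $R$ are large. Suppose that its optimal map $T$ is bi-Lipschitz. Then $|\det DT|=e^{(|T|^2-|x|^2)/2}$ almost everywhere, so $|T(x)|^2-|x|^2$ is bounded. Thus $T(x)-x$ is bounded on the two lines.

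Dilate the cycle of Lemma \ref{cycle} for $\zeta_1\equiv1$ by a factor $r$, apply \eqref{cyc} for the present cost, divide by $r^2$, and let $r\to\infty$. The rescaled cost converges to the one with $\zeta_1\equiv1$, and the rescaled map converges to the identity on the cycle. This contradicts the lemma.

\emph{Proof of} (i). By \eqref{phi}, $\phi$ satisfies the stated bounds if $\ell$ is large. Suppose that $T_n$ is $A$-bi-Lipschitz for infinitely many $n$. Write points as $(x,z)\in\R^2\times\R^{n-2}$. By symmetry,
\[
T_n(x,z)=\Big(S(x,|z|),\ \sigma(x,|z|)\frac z{|z|}\Big),
\]
and $\sigma\geq0$ by \eqref{cyc} for the points $(x,\pm z)$. The Jacobian has absolute value $1$ almost everywhere. It is also the product of $(\sigma/|z|)^{n-3}$ and a $3\times3$ determinant with absolute value in $[A^{-3},A^3]$. Hence $\sigma/|z|\to1$ uniformly as $n\to\infty$.

The homeomorphism $T_n$ preserves the unit sphere, so $|S|-|x|\to0$ there. As above, $S$ is a nonnegative multiple of $x$ when $x$ lies on one of the two lines. So $T_n$ tends to the identity at the points of the sphere over these lines.

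Lift the cycle of Lemma \ref{cycle} to the sphere by setting $z^i=\sqrt{1-|x^i|^2}\,\nu$ for a fixed unit vector $\nu$. This adds $-\frac12\sum|z^{i+1}-z^i|^2$ to the sum for the identity map. The added term tends to zero with the step size, because $z$ does not change at the jump. Fixing a small step size and letting $n\to\infty$ contradicts \eqref{cyc}. \qed

\begin{thebibliography}{MTW}

\bibitem[AK]{AK} F. Abedin and J. Kitagawa, \emph{A perturbative approach to the parabolic optimal transport problem for non-MTW costs}, arXiv:2108.01253.

\bibitem[AF]{AF} B. Ammari and A. Figalli, \emph{A dimension-free interpolation of Caffarelli's contraction theorem}, arXiv:2605.24443.

\bibitem[C1]{C1} L. Caffarelli, \emph{Boundary regularity of maps with convex potentials II}, Ann. of Math. 144 (1996).

\bibitem[C2]{C2} L. Caffarelli, \emph{Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. 214 (2000).

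\bibitem[CC]{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, AMS, 1995.

\bibitem[CGN]{CGN} L. Caffarelli, M. Gonz\'alez and T. Nguyen, \emph{A perturbation argument for a Monge--Amp\`ere type equation arising in optimal transportation}, Arch. Ration. Mech. Anal. 212 (2014).

\bibitem[CF1]{CF1} S. Chen and A. Figalli, \emph{Boundary $\varepsilon$-regularity in optimal transportation}, Adv. Math. 273 (2015).

\bibitem[CF2]{CF2} S. Chen and A. Figalli, \emph{Stability results on the smoothness of optimal transport maps with general costs}, J. Math. Pures Appl. 106 (2016).

\bibitem[CLW]{CLW} S. Chen, J. Liu and X.-J. Wang, \emph{Global regularity for the Monge--Amp\`ere equation with natural boundary condition}, Ann. of Math. 194 (2021).

\bibitem[CT]{CT} T. Collins and F. Tong, \emph{Boundary regularity of optimal transport maps on convex domains}, arXiv:2507.05395.

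\bibitem[DF]{DF} G. De Philippis and A. Figalli, \emph{Partial regularity for optimal transport maps}, Publ. Math. IH\'ES 121 (2015).

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[G]{G} M. Gw\'o\'zd\'z, \emph{Dimension-free Lipschitz bounds for Brenier maps to compact log-concave targets}, arXiv:2608.15906.

\bibitem[LT]{LT} G. Lieberman and N. Trudinger, \emph{Nonlinear oblique boundary value problems for nonlinear elliptic equations}, Trans. Amer. Math. Soc. 295 (1986).

\bibitem[Li]{Li} P.-L. Lions, \emph{A remark on Bony maximum principle}, Proc. Amer. Math. Soc. 88 (1983).

\bibitem[L]{L} G. Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. 202 (2009).

\bibitem[MTW]{MTW} X.-N. Ma, N. Trudinger and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. 177 (2005).

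\bibitem[TW]{TW} N. Trudinger and X.-J. Wang, \emph{On the second boundary value problem for Monge--Amp\`ere type equations and optimal transportation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 8 (2009).

\bibitem[U]{U} J. Urbas, \emph{On the second boundary value problem for equations of Monge--Amp\`ere type}, J. Reine Angew. Math. 487 (1997).

\bibitem[V]{V} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\bibitem[W]{W} M. Warren, \emph{Regularity for a log-concave to log-concave mass transfer problem with near Euclidean cost}, Comm. Anal. Geom. 19 (2011).

\end{thebibliography}
\end{document}
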